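# Time-uniform Monte Carlo rates for subsampled particle filters without strong mixing or likelihood bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oreshkin and Coates bounded the $L^p$ error of a particle filter with intermittent subsampling by $C(N^{-1/2}+q^{1/p}N_b^{-1/2})$, uniformly in time. They assumed two-sided mixing of the signal and uniformly bounded likelihood ratios. For data generated by the model, we prove the same bound under strictly weaker hypotheses, with sensors and sample sizes chosen adaptively. For $p<2$ we also prove it for dissipative models on $\mathbb R^d$. In particular, the bootstrap filter for a stable scalar linear Gaussian model converges at rate $N^{-1/2}$ uniformly in time. Finally, we show that uniform ergodicity and positive likelihoods alone do not suffice, which answers a question of van Handel negatively.

## 1. Setting and results

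All spaces are standard Borel, and $\|\alpha\|=|\alpha|(1)$ is the total variation norm.

The signal $X_t$ is a Markov chain with initial law $\eta_0$ and kernels $M_t$. Put $M_{s,t}=M_s\cdots M_{t-1}$. There are $L$ sensors, the "leader nodes" of [OC]. Given the signal, their readings $Y_t^\ell$ are independent, with densities $g_t^\ell(X_t,\cdot)$. Write $\mathbf Y_t=(Y_t^\ell)_{\ell\le L}$.

The algorithm starts from $\mu_0=\eta_0$. At time $t$ it does the following.

1. It chooses a sensor $\ell_t$ and a sample size $n_t\ge1$ by any randomized rule based on its past. Let $H_t$ record everything it has seen or drawn up to this point.
2. It draws $n_t$ independent particles from $\mu_t$. Their empirical measure is $\hat\eta_t$.
3. It reads $Y_t=Y_t^{\ell_t}$ and sets $\hat\pi_t\propto g_t^{\ell_t}(\cdot,Y_t)\hat\eta_t$ and $\mu_{t+1}=\hat\pi_tM_t$. If all weights vanish, it sets $\hat\pi_t=\hat\eta_t$.

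The exact predictor is $\eta_t=\mathrm{Law}(X_t\mid H_t)$ and the exact filter is $\pi_t=\mathrm{Law}(X_t\mid H_t,Y_t)$. They follow the Bayes recursion along the sensors actually chosen. Define
$$\mathrm{err}_p=\sup_{t\ge0}\ \sup_{0\le\psi\le1}\Big(\mathbb E|\hat\eta_t\psi-\eta_t\psi|^p+\mathbb E|\hat\pi_t\psi-\pi_t\psi|^p\Big)^{1/p}.$$
The expectation is over both the particles and the data.

The bootstrap filter has $n_t\equiv N$. The subsampling filter of [OC] has $n_t=N_b<N$ at a hand-off and $n_t=N$ otherwise. At each time, a hand-off has probability at most $q$.

### Known results

Following Del Moral and Guionnet [DG, DM], Oreshkin and Coates assume that for some $m\ge1$ and $\epsilon>0$, and all values of the other variables,
$$\text{(M)}\quad M_{t,t+m}(x,\cdot)\ge\epsilon M_{t,t+m}(x',\cdot),\qquad\qquad\text{(G)}\quad g_t^\ell(x,y)\ge\epsilon g_t^\ell(x',y).$$
Their Theorem 2 bounds the $L^p$ error of $\hat\eta_t\psi$, uniformly in $t$, by
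$$C\big(N^{-1/2}+q^{1/p}N_b^{-1/2}\big).\tag{1}$$
Condition (G) already excludes additive Gaussian observation noise. The main results beyond (M) and (G) are these.

- Van Handel [vH] proves consistency of the bootstrap filter in time average, with no rate, when the particle system is tight. He leaves tightness under minimal assumptions as an open problem.
- Whiteley [W] and Douc, Moulines and Olsson [DMO] control the asymptotic variance uniformly in time. There $N\to\infty$ first.
- The papers [LO, OR, HC] prove uniform convergence for modified particle filters or for sufficiently accurate observations.
- Caffarel, Del Moral and de Montella [CDM] treat noncompact models whose potentials satisfy a Lyapunov condition uniformly in time. For the linear Gaussian model with $y_t\equiv0$, this gives the rate $N^{-\beta/2}$ for an unspecified $\beta\in(0,1]$; see [Ge].
- Gerber [Ge] and Del Moral and Gerber [DGe] obtain the rate $N^{-1/2}\log N$ in Kolmogorov distance on noncompact spaces. They need a fixed data sequence that satisfies a compatibility condition. As noted in [DGe, §1.3], data generated by the model satisfy it only on finite horizons.

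### New results

Fix $m\ge1$ and define
$$K_t(x,\cdot)=\mathrm{Law}(\mathbf Y_{t+1},\dots,\mathbf Y_{t+m-1},X_{t+m}\mid X_t=x),\qquad J_t^\ell(x,\cdot)=g_t^\ell(x,y)\,dy\otimes K_t(x,\cdot).$$
For $m=1$ we have $K_t=M_t$. Let $\bar p=\max(p,2)$. We use an overlap condition and an integrability condition.

**(O)** There is $c\in(0,1]$ such that for all $t,x,x'$ some measure $\omega$ of mass at least $2/3$ satisfies $\omega\le K_t(x',\cdot)$ and $c\,\omega\le K_t(x,\cdot)$.

**(I)** There is $\Lambda<\infty$ such that each $J_t^\ell$ has a density $j(x,z)$ for which, for every probability measure $\mu$,
$$\int\frac{\mu(j(\cdot,z)^{\bar p})}{\mu(j(\cdot,z))^{\bar p-1}}\,dz\le\Lambda\qquad(0/0=0).$$

**Theorem A.** *Let $p\ge1$ and assume (O) and (I). Then*
$$\mathrm{err}_p^{\,p}\le C(p,m,c,\Lambda)\,\sup_t\mathbb E\,n_t^{-p/2}.$$
*In particular, (1) bounds $\mathrm{err}_p$ for the subsampling filter. If $m=1$, the displayed bound also holds for $\sup_t\mathbb E\|\mu_t-\eta_t\|^p$.*

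The hypotheses hold in each of the following cases (see Section 4).

- **(a)** For every $p$: (M) and (G) hold.
- **(b)** For every $p$: $X_{t+1}=f_t(X_t)+\xi_t$ and $Y_t^\ell=h_t^\ell(X_t)+\zeta_t^\ell$, with uniformly bounded $f_t,h_t^\ell$ and fixed nondegenerate Gaussian noise laws.
- **(c)** For $p\le2$: (M) holds with $m=1$, and the readings lie in a fixed finite set. The likelihoods are arbitrary and may vanish.
- **(d)** For $p\le2$: (G) holds, and the signal is homogeneous and uniformly ergodic, with $M(x,\cdot)\le\bar M$ for some finite measure $\bar M$.

The order (1) is optimal. By Khintchine's inequality, it is attained by i.i.d. fair bits with uninformative sensors and independent hand-offs.

The next theorem needs no global mixing.

**Theorem B.** *Let $X_{t+1}=f_t(X_t)+\xi_t$ in $\mathbb R^d$ and $Y_t^\ell=h_t^\ell(X_t)+\zeta_t^\ell$ in $\mathbb R^{d'}$. The noises are independent, with $\xi_t\sim\mathcal N(0,\Sigma)$, $\Sigma>0$, and $\zeta_t^\ell\sim\mathcal N(0,I)$. Let $\eta_0$ have all moments. Fix any norm on $\mathbb R^d$, and constants $0\le a<1$, $b_0$ and $0<c_-\le c_+$ with $ac_+<c_-$. Suppose that $|f_t(x)|\le a|x|+b_0$, and that each $h=h_t^\ell$ satisfies either*
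$$\sup_x|h(x)|\le b_0\qquad\text{or}\qquad c_-|x|-b_0\le|h(x)|\le c_+|x|+b_0\ \text{ for all }x.$$
*Let $1\le p<2$. Then, with constants that do not depend on the rule in step 1:*

1. *If $\mathbb E[n_t^{-p/2}\mid\text{the algorithm's past}]\le\delta^p$ for all $t$, then $\mathrm{err}_p\le C\delta$.*
2. *For any rule and any $\tilde p>p$, $\ \mathrm{err}_p\le C_{\tilde p}\sup_t(\mathbb E\,n_t^{-\tilde p/2})^{1/\tilde p}$.*

*The same bounds hold for $\sup_t(\mathbb E\|\mu_t-\eta_t\|^p)^{1/p}$.*

Thus (1) holds when the conditional hand-off probability is at most $q$, and the bootstrap filter has $\mathrm{err}_p\le CN^{-1/2}$. This covers van Handel's motivating example $X_{t+1}=0.9X_t+\xi_t$, $Y_t=X_t+\zeta_t$. To my knowledge, no time-uniform rate was known for the bootstrap filter in that example.

**Theorem C.** *There is a hidden Markov model on a countable space, with a uniformly ergodic signal and strictly positive bounded likelihoods, whose bootstrap filter satisfies*
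$$\lim_{N\to\infty}\ \liminf_{t\to\infty}\ \frac1t\sum_{s=1}^t\mathbb E\|\hat\pi_s-\pi_s\|=2.$$

This model satisfies the nondegeneracy, ergodicity and continuity assumptions of [vH]. Those assumptions therefore imply neither tightness nor time-average consistency.

**Scope.** Our bounds average over data generated by the model, whereas bounds under (M) and (G) hold for each fixed data sequence. Our constants are not optimized, and for $m\ge2$ the values of $c$ and $\Lambda$ may depend on $L$.

In Theorem B, the averaging and some restriction on $p$ are both necessary. Take $X_0\sim\mathcal N(0,1)$ and $Y_0=X_0+\zeta_0$. For large $N$, the event $Y_0\ge4\sqrt{\log N}$ has probability at least $N^{-5}$. On this event, $\pi_0$ gives mass at least $1/2$ to $[2\sqrt{\log N},\infty)$. With probability at least $1-1/N$, no particle lies there. So $\mathrm{err}_p\ge N^{-5/p}/4$, and the rate $N^{-1/2}$ fails for $p>10$. I do not settle the endpoint $p=2$.

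**Method and credit.** We work with the joint law of the hidden state and the algorithm's history, which evolves linearly. We contract it modulo the laws under which the approximate filter is exact. The contraction step adapts Hairer and Mattingly's proof of Harris' theorem [HM]. Averaging filter errors over the data, under global contraction assumptions, appears in [BK, MY, GACM]. The drift estimates in Section 5 use ideas from the tightness proofs in [vH].

## 2. A divergence and two lemmas

For finite measures $\alpha,\beta$, write $\sigma=\alpha+\beta$ and $\alpha-\beta=f\sigma$. Define the measure
$$D(\alpha,\beta)=|f|^p\sigma=\frac{|\alpha-\beta|^p}{(\alpha+\beta)^{p-1}},$$
and let $d_p(\alpha,\beta)$ be its total mass. This is the Puri–Vincze divergence. It has the following properties.

**(D1)** $d_p(\alpha A,\beta A)\le d_p(\alpha,\beta)$ for Markov kernels $A$. Indeed, $|u-v|^p/(u+v)^{p-1}$ is convex and homogeneous of degree one.

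**(D2)** $d_p(\alpha,\gamma)\le C_p\,(d_p(\alpha,\beta)+d_p(\beta,\gamma))$. Indeed, the same function lies between $2^{1-p}$ and $p^p$ times $|u^{1/p}-v^{1/p}|^p$.

**(D3)** For $w\ge0$, Hölder's inequality gives $|\alpha-\beta|(w)\le D(\alpha,\beta)(w)^{1/p}\,\sigma(w)^{1-1/p}$.

**(D4)** $\beta\le2\alpha+3^pD(\alpha,\beta)$, because $|f|\ge1/3$ where $\beta>2\alpha$.

**(D5)** Let $\alpha=\alpha^1(dy)\alpha_y(du)$ and $\beta=\beta^1(dy)\beta_y(du)$, with any versions of the conditional laws. If $\alpha^1=\beta^1$, then $D(\alpha,\beta)=\alpha^1(dy)D(\alpha_y,\beta_y)(du)$. In general, (D2) and (D1) give
$$\int\alpha^1(dy)\,d_p(\alpha_y,\beta_y)=d_p(\alpha,\alpha^1\otimes\beta_y)\le C_p\big(d_p(\alpha,\beta)+d_p(\beta^1,\alpha^1)\big)\le2C_p\,d_p(\alpha,\beta).$$

**Lemma 1 (comparison).** *Let $A,A'$ be sub-Markov kernels. Let $v,w\ge0$ satisfy $(A+A')w\le\Gamma v$ and $|A-A'|w\le\theta v$. Then for $0<\tau\le1/3$,*
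$$D(\alpha A,\alpha A')(w)\le(2/\tau)^{p-1}\Big[D(\beta A,\beta A')(w)+\theta\,D(\alpha,\beta)(v)\Big]+3^p\Gamma\tau\,D(\alpha,\beta)(v).$$

*Proof.* Put $\Delta=D(\alpha,\beta)$. Let $[\cdot]$ denote density with respect to $\sigma(A+A')$. Set
$$u=[\alpha(A+A')],\qquad x=[\alpha(A-A')],\qquad y=[\beta(A-A')].$$
Then $[\beta(A+A')]=1-u$. Hence
$$[D(\alpha A,\alpha A')]=|x|^p/u^{p-1}\le u,\qquad[D(\beta A,\beta A')]\ge|y|^p.$$

For a kernel $0\le G\le A+A'$ we have $[(|f|\sigma)G]^p\le[\Delta G]$. To see this, integrate Young's inequality $|f|\le|f|^p/(pr^{p-1})+(1-1/p)r$, use $[\sigma G]\le1$, and minimize over rational $r>0$. Taking $G=|A-A'|$ and $G=A+A'$ gives
$$|x-y|^p\le[\Delta|A-A'|],\qquad|1-2u|^p\le[\Delta(A+A')].$$

Where $u\ge\tau$, we get $|x|^p/u^{p-1}\le(2/\tau)^{p-1}\big(|y|^p+[\Delta|A-A'|]\big)$.

Where $u<\tau$, we have $1-2u\ge1/3$, so $|x|^p/u^{p-1}\le\tau\le3^p\tau[\Delta(A+A')]$.

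Multiply by $w$ and integrate. ∎

**Lemma 2 (sampling).** *Let the Markov kernel $J$ have density $j$, and put $j_\mu(z)=\mu(j(\cdot,z))$. Let $\hat\mu$ be the empirical measure of $n$ independent draws from $\mu$. Then*
$$\mathbb E\,d_p(\mu J,\hat\mu J)\le C_p\,n^{-p/2}\int j_\mu(z)^{1-p}\,\mu(j(\cdot,z)^{\bar p})^{p/\bar p}\,dz.$$
*Under the bound in (I), the integral is at most $\Lambda^{p/\bar p}$.*

*Proof.* The density of $D(\mu J,\hat\mu J)$ is at most $|j_{\hat\mu}-j_\mu|^p/j_\mu^{p-1}$. It vanishes almost surely where $j_\mu=0$. Apply the Marcinkiewicz–Zygmund inequality in $L^{\bar p}$ at each $z$. The last claim is Jensen's inequality for the probability measure $j_\mu\,dz$. ∎

## 3. From one-step error to time-uniform error

Let $Z_t=(H_t,U_t)$ be any Markov chain, with kernels $P_t$ and laws $\mathsf P_t$, in which $H_t$ is a function of $H_{t+1}$. Let $\nu_t$ be an $H_t$-measurable probability measure on the space of $U_t$. We regard it as an approximation of $\mathrm{Law}(U_t\mid H_t)$.

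Let $R_t$ be the kernel that keeps $H_t$ and redraws $U_t$ from $\nu_t$. Then $R_t^2=R_t$. Given weights $W_t(z)\in[1,\infty)$, define for finite measures $\rho$
$$e_t(\rho)=D(\rho,\rho R_t)(W_t).$$
By (D5), $e_t(\mathsf P_t)\ge\mathbb E\,d_p(\mathrm{Law}(U_t\mid H_t),\nu_t)$.

**Proposition 3.** *Suppose that $\nu_0=\mathrm{Law}(U_0\mid H_0)$ and that the following hold for all $t$.*

**(H1)** *There are $0\le\lambda<1$ and $b\ge1$ with $P_tW_{t+1}\le\lambda W_t+b$ and $R_tW_t\le bW_t$.*

**(H2)** *There is $m\ge1$ such that for each $r$ there are $c,\kappa\in(0,1]$ with the following property. If $W_t(z)\le r$, then given $Z_t=z$, almost surely on $\{R_{t+m}W_{t+m}\le r\}$,*
$$\big\|\mathrm{Law}(U_{t+m}\mid Z_t=z,H_{t+m})-c\,\nu_{t+m}\big\|\le1-\kappa.$$

**(H3)** *$e_{t+1}(\delta_zR_tP_t)\le\varepsilon_t(z)W_t(z)$ for all $z$, where $\varepsilon_t$ depends only on $H_t$.*

*Then $\sup_te_t(\mathsf P_t)\le C\bar\varepsilon$, where $\bar\varepsilon=\sup_t\mathsf P_t(\varepsilon_tW_t)$. The constant $C$ depends only on $p$ and the constants in (H1) and (H2).*

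*Proof.* Assume $\bar\varepsilon<\infty$ and put $B=1+b/(1-\lambda)$. For a signed kernel $T$ from time $s$ to time $t$, let
$$\|T\|_W=\sup_z\frac{|T|W_t(z)}{W_s(z)}.$$
This norm is submultiplicative. By (H1), $\|P_{s,t}\|_W\le B$ and $\|R_t\|_W\le B$. Also $P_{s,t}W_t\le\lambda W_s+B$ for $t>s$.

Let $\varepsilon_*>0$ be a threshold, chosen in Step 5. Kill the chain when its local error exceeds this threshold:
$$Q_s=1\{\varepsilon_s\le\varepsilon_*\}P_s,\qquad Q_{s,t}=Q_s\cdots Q_{t-1},\qquad\varepsilon_s^*=\varepsilon_s1\{\varepsilon_s\le\varepsilon_*\}.$$
Then $Q_{s,t}$ is $P_{s,t}$ restricted to an event determined by $H_t$. Such a restriction commutes with $R_t$. Until $\varepsilon_*$ is chosen, the constants $C$ and $C_k$ do not depend on it.

**Step 1: a crude recursion.** Disintegrating over $H_s$ in (H3) gives $e_{s+1}(\rho R_sQ_s)\le\rho(\varepsilon_s^*W_s)$. Apply Lemma 1 with
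$$\alpha=\rho,\quad\beta=\rho R_s,\quad A=Q_s,\quad A'=Q_sR_{s+1},\quad\theta=\Gamma=2B^2,\quad\tau=1/3.$$
This gives
$$e_{s+1}(\rho Q_s)\le C\rho(\varepsilon_s^*W_s)+Ce_s(\rho).\tag{2}$$
The same argument applies to $P_s$ and $\varepsilon_s$. Since $e_0(\mathsf P_0)=0$,
$$e_t(\mathsf P_t)\le C_k\bar\varepsilon\qquad(t\le k).\tag{3}$$

**Step 2: starting from the approximation.** Put $T_{s,t}=R_sQ_{s,t}(I-R_t)$, so $T_{t,t}=0$. By (H3) and (D3), $\|T_{s,s+1}\|_W\le2B^3\varepsilon_*^{1/p}$. Inserting $I=(I-R_{s+1})+R_{s+1}$ after $Q_s$ gives
$$T_{s,t}=T_{s,s+1}Q_{s+1,t}(I-R_t)+R_sQ_sT_{s+1,t}.$$
By induction,
$$\|T_{s,t}\|_W\le C_k\varepsilon_*^{1/p}\qquad(0\le t-s\le k).\tag{4}$$

**Step 3: contraction modulo the approximation.** We construct decompositions
$$Q_{s,s+m}=S_s+G_sR_{s+m},\qquad0\le G_s\le P_{s,s+m},$$
such that
$$|S_s|(1+c_0W_{s+m})\le\gamma(1+c_0W_s).\tag{5}$$
Here $c_0\in(0,1]$ and $\gamma<1$ do not depend on $s$ or $\varepsilon_*$.

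Let $r_0=2B/(1-\lambda)$ and $r=2B^2r_0$. Take $c,\kappa$ from (H2) for this $r$, and put $c_0=\kappa/(4r)$. Define
$$G^0(z,dz')=c\,1\{W_s(z)\le r_0\}\,1\{R_{s+m}W_{s+m}(z')\le r\}\,P_{s,s+m}(z,dz')$$
and $S^0=P_{s,s+m}-G^0R_{s+m}$.

Suppose $W_s(z)\le r_0$. By Markov's inequality, the second indicator equals one with probability at least $1/2$. Conditioning on $H_{s+m}$ and using (H2) gives $|S^0|1(z)\le1-\kappa/2$. Also $|S^0|W_{s+m}(z)\le(B+B^2)r_0\le r$. Hence
$$|S^0|(1+c_0W_{s+m})(z)\le1-\kappa/4.$$

Suppose instead $W_s(z)>r_0$. Then $S^0(z,\cdot)=P_{s,s+m}(z,\cdot)$. So $|S^0|W_{s+m}(z)\le\lambda_1W_s(z)$, where $\lambda_1=(1+\lambda)/2$.

Since $W_s\ge1$, the kernel $S^0$ satisfies (5) with
$$\gamma=\max\Big\{1-\frac\kappa4,\ \frac{1+c_0\lambda_1}{1+c_0}\Big\}.$$
Restricting $S^0$ and $G^0$ to the survival event gives $S_s$ and $G_s$, and preserves (5).

**Step 4: recovery from any initial state.** Let $k=nm$ and write $S^{(i)}=S_tS_{t+m}\cdots S_{t+(i-1)m}$, with $S^{(0)}=I$. By (5), $\|S^{(i)}\|_W\le2\gamma^i/c_0$. Expand $Q_{t,t+k}$ according to its first factor of the form $GR$:
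$$Q_{t,t+k}(I-R_{t+k})=S^{(n)}(I-R_{t+k})+\sum_{i=1}^nS^{(i-1)}G_{t+(i-1)m}T_{t+im,t+k}.$$
With (4), this gives
$$\|Q_{t,t+k}(I-R_{t+k})\|_W\le\theta:=C\gamma^n+C_k\varepsilon_*^{1/p}.\tag{6}$$

**Step 5: conclusion.** Write $E_t=e_t(\mathsf P_t)$ and $\beta=\mathsf P_tR_t$, so that $e_t(\beta)=0$. Iterate (2), and then use $\beta\le2\mathsf P_t+3^pD(\mathsf P_t,\beta)$ from (D4):
$$e_{t+k}(\beta Q_{t,t+k})\le C_k\sum_{s=t}^{t+k-1}\beta Q_{t,s}(\varepsilon_s^*W_s)\le C_k(\bar\varepsilon+\varepsilon_*E_t).$$
Apply Lemma 1 with $\alpha=\mathsf P_t$, $A=Q_{t,t+k}$, $A'=AR_{t+k}$, $\Gamma=2B^2$, and $\theta$ from (6):
$$e_{t+k}(\mathsf P_tQ_{t,t+k})\le(2/\tau)^{p-1}\big[C_k\bar\varepsilon+(C_k\varepsilon_*+\theta)E_t\big]+2\cdot3^pB^2\tau E_t.$$
Choose $\tau$ small, then $n$ large, then $\varepsilon_*$ small, so that the total coefficient of $E_t$ is at most $1/2$.

It remains to bound the killed part $\rho'=\mathsf P_{t+k}-\mathsf P_tQ_{t,t+k}$. We have
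$$e_{t+k}(\rho')\le(1+B)\rho'(W_{t+k})\le2B^2\sum_{s=t}^{t+k-1}\mathsf P_s\big(W_s1\{\varepsilon_s>\varepsilon_*\}\big)\le2kB^2\bar\varepsilon/\varepsilon_*.$$
The killed and surviving parts live on complementary events determined by $H_{t+k}$, so their errors add. Hence $E_{t+k}\le E_t/2+C\bar\varepsilon$. Together with (3), this proves the proposition. ∎

## 4. Proof of Theorem A

Let $H_t$ be the algorithm's history, and put
$$U_t=(\mathbf Y_t,\dots,\mathbf Y_{t+m-2},X_{t+m-1}).$$
For $m=1$ this means $U_t=X_t$. The pair $Z_t=(H_t,U_t)$ is a Markov chain. Let $\nu_t$ be the law that $U_t$ has when $X_t\sim\mu_t$. Then $\nu_0$ is exact and $\nu_{t+1}=\hat\pi_tK_t$. Take $W_t\equiv1$, so (H1) holds.

**Condition (H2).** Let $x$ be the last coordinate of $U_t$. Given $Z_t$, the history $H_{t+m}$ depends only on $\mathbf Y_{t+m-1}$ and on the algorithm's own randomness. So $U_{t+m}$ is conditionally independent of $H_{t+m}$, with law $K(x,\cdot)$, where $K=K_{t+m-1}$. By (O),
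$$\|K(x,\cdot)-cK(x',\cdot)\|\le\big(1-c\,\omega(1)\big)+c\big(1-\omega(1)\big)\le1-c/3.$$
Averaging over $x'\sim\hat\pi_{t+m-1}$ gives (H2) with $\kappa=c/3$.

**Condition (H3).** Put $J=J_t^{\ell_t}$ and $\rho=\delta_zR_tP_t$. Under $\rho$, the pair $(Y_t,U_{t+1})$ has law $\mu_tJ$ and is independent of the particles drawn at time $t$. So the law of $U_{t+1}$ given $H_{t+1}$ is the conditional law of $\mu_tJ$ given $Y_t$. Likewise, $\nu_{t+1}$ is a version of the conditional law of $\hat\eta_tJ$ given $Y_t$. By (D5),
$$d_p(\rho,\rho R_{t+1})\le C\,\mathbb E\big[d_p(\mu_tJ,\hat\eta_tJ)\mid H_t\big].\tag{7}$$
Lemma 2 gives (H3) with $\varepsilon_t=Cn_t^{-p/2}$. Proposition 3 now yields
$$\sup_t\mathbb E\,d_p(\mathrm{Law}(U_t\mid H_t),\nu_t)\le C\sup_t\mathbb E\,n_t^{-p/2}.\tag{8}$$
For $m=1$, the total variation claim follows from (D3).

**Test functions.** Fix $t$ and $0\le\psi\le1$. Introduce an extra binary reading $\Theta$ at time $t$, never seen by the algorithm, with
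$$\mathbb P(\Theta=1\mid X_t)=\frac{1+2\psi(X_t)}4\in\Big[\frac14,\frac34\Big].$$
For the chosen sensor $\ell=\ell_t$, let $J'(x,\cdot)$ be the law of $(Y_t^\ell,\Theta)$ given $X_t=x$.

The $\Theta$-marginals of $\eta_tJ'$ and $\hat\eta_tJ'$ are at distance $|\eta_t\psi-\hat\eta_t\psi|$. Their conditional laws given $Y_t$ are at distance $|\pi_t\psi-\hat\pi_t\psi|$. Also, $Y_t$ is independent of the particles given $H_t$. So (D1), (D3) and (D5), followed by (D2), give
$$\mathbb E|\hat\eta_t\psi-\eta_t\psi|^p+\mathbb E|\hat\pi_t\psi-\pi_t\psi|^p\le C\,\mathbb E\,d_p(\eta_tJ',\mu_tJ')+C\,\mathbb E\,d_p(\mu_tJ',\hat\eta_tJ').\tag{9}$$

Appending to a kernel a bit whose conditional probabilities lie in $[1/4,3/4]$ preserves (O), with constant $c/3$. It also preserves (I), with constant $3^{\bar p-1}\Lambda$. Taking a marginal preserves (I), because $u^{\bar p}/v^{\bar p-1}$ is convex and homogeneous. Thus $J'$ satisfies (I), and Lemma 2 bounds the last term of (9).

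For the other term, if $m=1$, apply (D1) to (8). If $m\ge2$, include $\Theta$ in $\mathbf Y_t$. By the previous paragraph, (8) still holds, with a constant independent of $t$ and $\psi$. Given $H_t$, the pair $(Y_t,\Theta)$ is now a function of $U_t$, so (D1) applies again. ∎

**Verification of cases (a)–(d).** Under (G), the law of the intermediate readings given $(X_t,X_{t+m})$ changes by a factor of at most $\epsilon^{-L(m-1)}$ when the conditioning values change. So under (G) it suffices to check (O) for $M_{t,t+m}$.

(a) Here $J_t^\ell(x,\cdot)\ge\epsilon'J_t^\ell(x',\cdot)$ for some $\epsilon'>0$. This implies both (O) and (I).

(b) Take $m=1$, and let $\omega$ be the restriction of $M_t(x',\cdot)$ to a large ball. By Jensen's inequality, the integral in (I) is at most $\sup_{x,x'}\int j(x,z)^{\bar p}j(x',z)^{1-\bar p}dz$. This is finite for Gaussians with a common covariance and bounded means.

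(c), (d) For $p\le2$, condition (I) holds whenever all the measures $J_t^\ell(x,\cdot)$ are bounded above by one measure of mass $\Lambda$. This is so in both cases. In (c), (O) follows from (M). In (d), take $m$ large and use $M^m(x,\cdot)\wedge M^m(x',\cdot)$.

**Remark (parametric compression).** Suppose step 2 samples from a random fit $\mu_t'$ of $\mu_t$, as in the mixture filter of [OC]. Apply (D2) and (D1) to the sampling terms in (7) and (9). The same proof gives
$$\mathrm{err}_p^{\,p}\le C\sup_t\mathbb E\big[n_t^{-p/2}+d_p(\mu_t,\mu_t')\big].$$
For $p\le2$ we have $d_p\le2\,\mathrm{KL}^{p/2}$. So any one-step Kullback–Leibler risk bound for the fit yields a time-uniform bound under (O) and (I).

## 5. Proof of Theorem B

Take $m=1$, $U_t=X_t$ and $\nu_t=\mu_t$. Let $V_k(x)=1+|x|^k$. We repeatedly use $(u+v)^k\le2u^k+C_kv^k$ for $u,v\ge0$.

**Condition (H1).** The growth bound on $f_t$ gives
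$$M_t(|\cdot|^k)(x)\le2a^k|x|^k+C_k.\tag{10}$$
Let $h=h_t^{\ell_t}$. Given $Z_t$, the reading $Y_t$ is independent of the particles.

If $|h|\le b_0$, all likelihood ratios are at most $\exp(2b_0|Y_t|+b_0^2/2)$. The conditional mean of this quantity is at most a constant $\Gamma_0$ that does not depend on $k$. Hence
$$\mathbb E[\hat\pi_t(|\cdot|^k)\mid Z_t]\le\Gamma_0\,\mu_t(|\cdot|^k).$$

In the other case, put $\phi(x)=|h(x)-Y_t|$. The weights are a decreasing function of $\phi$. Chebyshev's sum inequality therefore gives $\hat\pi_t(\phi^k)\le\hat\eta_t(\phi^k)$. By Minkowski's inequality,
$$c_-\,\hat\pi_t(|\cdot|^k)^{1/k}\le c_+\,\hat\eta_t(|\cdot|^k)^{1/k}+2|Y_t|+2b_0.$$
Hence
$$\mathbb E[\hat\pi_t(|\cdot|^k)\mid Z_t]\le2(c_+/c_-)^k\mu_t(|\cdot|^k)+C_kV_k(X_t).$$

Combine these bounds with (10), and recall that $a<1$ and $ac_+<c_-$. For every sufficiently large $k$ there is $A_k\ge1$ such that
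$$\mathbb E[\mu_{t+1}V_k\mid Z_t]\le\tfrac12\mu_tV_k+A_kV_k(X_t),\qquad M_tV_k\le\tfrac12V_k+A_k.$$
Thus
$$W_t^{(k)}=\mu_tV_k+4A_kV_k(X_t)$$
satisfies the drift inequality in (H1) with $\lambda=3/4$. The second inequality holds because $R_tW_t^{(k)}=(1+4A_k)\mu_tV_k$.

By Jensen's inequality, $(W_t^{(k)})^i\le CW_t^{(k')}$ whenever $i\ge1$ and $k'\ge ik$. So every moment of every $W_t^{(k)}$ is bounded uniformly in $t$. Fix one large $k$ and put $W_t=W_t^{(k)}$.

**Condition (H2).** Given $Z_t$ and $H_{t+1}$, the law of $X_{t+1}$ is $M_t(X_t,\cdot)$. Suppose $V_k(X_t)\le r$ and $\mu_{t+1}V_k\le r$. Let $\omega$ be the restriction of $\mu_{t+1}$ to the ball $\{V_k\le3r\}$. Its mass is at least $2/3$.

The density of $\mu_{t+1}$ is bounded above by a constant that depends only on $\Sigma$. On the ball, the density of $M_t(X_t,\cdot)$ is bounded below by a positive constant that depends only on $r$ and the model. Hence $c\,\omega\le M_t(X_t,\cdot)$ for some $c=c(r)\in(0,1]$. As in Section 4, (H2) follows with $\kappa=c/3$.

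**Condition (H3).** The density $j$ of $J=J_t^{\ell_t}$ is Gaussian, with a fixed covariance and a mean of size $O(1+|x|)$. In particular, $\mu(j(\cdot,z)^2)\le Cj_\mu(z)$.

Let $1\le p'<2$ and $\vartheta=1-p'/2$. For $k'$ large, Lemma 2 and Hölder's inequality give
$$\begin{aligned}\mathbb E\,d_{p'}(\mu J,\hat\mu J)&\le Cn^{-p'/2}\int j_\mu^{\vartheta}\,dz\\&\le Cn^{-p'/2}\Big(\int j_\mu(1+|z|)^{k'}dz\Big)^{\vartheta}\Big(\int(1+|z|)^{-k'\vartheta/(1-\vartheta)}dz\Big)^{1-\vartheta}\\&\le Cn^{-p'/2}\,\mu V_{k'}.\end{aligned}\tag{11}$$
The same calculation applies to the kernel $J'$ of Section 4.

Now fix $p'\in(p,2)$, put $i=p'/(p'-p)$, and take $k'\ge ik$ large. Let $\rho=\delta_zR_tP_t$. Hölder's inequality gives
$$e_{t+1}(\rho)\le d_{p'}(\rho,\rho R_{t+1})^{p/p'}\,\big((\rho+\rho R_{t+1})(W_{t+1}^i)\big)^{1/i}.$$
By (7) with exponent $p'$, and by (11), the first factor is at most $Cn_t^{-p/2}(\mu_tV_{k'})^{p/p'}$. By (H1) for $W^{(k')}$, the second factor is at most $C(\mu_tV_{k'})^{1/i}$. So (H3) holds with $\varepsilon_t=Cn_t^{-p/2}\mu_tV_{k'}$.

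**Conclusion.** Put $\Xi_t=W_t\,\mu_tV_{k'}$. Proposition 3 gives
$$\sup_t\mathbb E\,d_p(\eta_t,\mu_t)\le C\sup_t\mathbb E[n_t^{-p/2}\Xi_t].$$
Inequalities (7) and (9) did not use (O) or (I). So (9), (D1), (D3), and (11) for $J'$ with exponent $p$, give
$$\mathrm{err}_p^{\,p}+\sup_t\mathbb E\|\mu_t-\eta_t\|^p\le C\sup_t\mathbb E[n_t^{-p/2}\Xi_t].$$
All moments of $\Xi_t$ are bounded uniformly in $t$, so Hölder's inequality gives part 2. The variable $\Xi_t$ is a function of $(X_t,\mu_t)$. It is therefore conditionally independent of $n_t$ given the algorithm's past, which gives part 1. ∎

## 6. Proof of Theorem C

**The model.** A state has a level $i\in\{0,1,2,\dots\}$ and is either *quiet* or *loud*. Let $o$ be the quiet state of level $0$, and let $X_0=o$.

- From a quiet state of level $i$, the signal moves to level $i+1$. The new state is quiet with probability $0.9$ and loud otherwise.
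- From a loud state, the signal moves to $o$.

Then $M^3(x,\{o\})\ge0.09$ for all $x$, so the signal is uniformly ergodic.

Observations take values in $\{0,1,2,\dots\}$. Let $\gamma(y)=2^{-y-1}$. A quiet state emits from $\gamma$. A loud state of level $i$ emits from $2^{-i}\gamma+(1-2^{-i})\delta_i$. All likelihoods lie in $(0,1]$.

Realize the sample from $\hat\pi_tM$ by drawing $N$ *parents* from $\hat\pi_t$ at time $t$, and then moving each of them by $M$.

**Entering a trap.** Call a time *good* if the signal is at $o$ and all parents are quiet with level at least $2$. Start from any configuration. If the signal is at $o$ three steps later, and no particle moves into a loud state during these steps, then that time is good. This has probability at least $0.09\cdot0.9^{3N}$.

**Staying in the trap.** Count steps $s\ge1$ from a good time. The signal has level at most $s$. As long as all earlier parents have been quiet, every particle has level at least $s+2$.

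The event that $Y_s\le s+1$ for all $s\ge1$ has probability at least $1-\sum_{s\ge1}2^{-s-2}=3/4$. Condition on any observation path in this event. Then a loud particle at step $s$ has at most $2^{-s}$ times the weight of a quiet one.

For $s\le N$, at least half of the particles are quiet with probability at least $1/2$. In that case all $N$ parents are quiet with probability at least $(1+2^{-s})^{-N}\ge\exp(-N2^{-s})$. So all parents stay quiet for the first $N$ steps with probability at least $(2e)^{-N}$.

For $s>N$, the conditional probability that the first loud parent appears at step $s$ is at most $10^{-N}+N^22^{-s}$. The first term covers the case that no particle is quiet. Put $T=9^N$. For large $N$, these probabilities sum to at most $1/2$ over $N<s\le T$.

Note that $0.9^3/(2e)>1/8$. So, from any configuration, with probability at least $p_N=c_18^{-N}$ the time three steps later is good and all parents then stay quiet for $T$ steps. Here $c_1>0$ is an absolute constant.

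**Time averages.** Divide time into consecutive attempts. An attempt first runs for three steps. If the resulting time is not good, it ends. Otherwise it continues until a parent is loud or $T$ further steps have passed.

Given the past, each attempt lasts at least $T$ steps with probability at least $p_N$. At most $t/T+1$ such long attempts start before time $t$. So the expected number of attempts that start before time $t$ is at most $(t/T+1)/p_N$.

Let $F_r$ be the finite set of states of level at most $r$. Each attempt contains at most $r+3$ times at which some particle lies in $F_r$. Hence, for every $r$,
$$\limsup_{t\to\infty}\frac1t\sum_{s=1}^t\mathbb E\,\hat\pi_s(F_r)\le\frac{r+3}{Tp_N}=\frac{r+3}{c_1}\Big(\frac89\Big)^N\xrightarrow[N\to\infty]{}0.$$
On the other hand, $\mathbb E\,\pi_s(F_r)=\mathbb P(X_s\in F_r)\ge1-10\cdot0.9^r$ for all $s$. Finally, $\|\hat\pi_s-\pi_s\|\ge2(\pi_s(F_r)-\hat\pi_s(F_r))$. Letting $N\to\infty$ and then $r\to\infty$ proves the theorem. ∎
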